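\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cond}[thm]{Condition}
\newtheorem*{notation*}{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}

\title[Continuity of entropy of random surface maps]{On continuity of the topological entropy of random area-preserving surface maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finitely many smooth area-preserving diffeomorphisms of a closed surface, composed independently at random, have an almost sure topological entropy.
We prove that this entropy depends continuously on the diffeomorphisms and on their (positive) probabilities.
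No irreducibility or hyperbolicity is assumed.
For a single diffeomorphism, continuity is a theorem of Katok, Newhouse and Yomdin, and it needs no invariant area.
For random walks we show that it is false without one.
The main work is lower semicontinuity, which we prove for $C^1$ perturbations of $C^2$ systems.
Upper semicontinuity is deduced from Newhouse's theorem in an appendix.
\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a closed connected Riemannian surface and let $m$ be its area, normalized so that $m(S)=1$.
A random walk on the homeomorphism group of $S$ is driven by a \emph{system} $\mu=(f_1,\dots,f_k;p_1,\dots,p_k)$, where the $f_i$ are homeomorphisms and the $p_i$ are positive numbers with sum $1$.
Let $\PP$ be the corresponding Bernoulli measure on $\Omega=\{1,\dots,k\}^{\mathbb Z}$, and put $f^n_\omega=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}$.
Two points $x,y$ are \emph{$(f_\omega^n,\rho)$-separated} if $d(f^t_\omega x,f^t_\omega y)>\rho$ for some $0\le t\le n$.
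Write $\Sep(f^n_\omega,\rho)$ for the largest number of pairwise separated points.
The \emph{topological entropy} of the walk is
$$h(\mu):=\lim_{\rho\to0}\limsup_{n\to\infty}\frac1n\log\Sep(f^n_\omega,\rho).$$
The right-hand side is shift invariant, hence almost surely constant.
Our subject is whether $h(\mu)$ is continuous in $\mu$.

The question has been answered in several neighbouring settings.
For a non-elementary random walk on the mapping class group, Masai \cite{Ma1} identified the least entropy allowed by the isotopy classes with the drift on Teichm\"uller space.
In \cite{Ma2} he proved that this drift is continuous in the probabilities.
For $k=1$, the entropy of a $C^\infty$ surface diffeomorphism is continuous by the work of Katok \cite{Ka,KM}, Yomdin \cite{Yo} and Newhouse \cite{Ne}.
For random products of matrices, the Lyapunov exponents are continuous without any irreducibility assumption, by Bocker and Viana \cite{BV} in dimension two and by Avila, Eskin and Viana \cite{AEV} in general.
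Random horseshoes have been constructed under various hypotheses \cite{HL,HLL,LTT}, but we know of no general continuity theorem for the topological entropy of random surface diffeomorphisms.

Our main result (Theorem \ref{thm.main}) is that
\begin{quote}
\emph{for every $k$, the entropy $h$ is continuous on the space of all systems of $k$ area-preserving $C^\infty$ diffeomorphisms of $S$.}
\end{quote}
Both the maps and the probabilities may vary.
The maps may be isotopic to the identity, in which case the drift on Teichm\"uller space gives no information.
They may also commute, have common elliptic islands, or preserve a foliation.
The invariant area cannot be dropped: on every surface, an arbitrarily small dissipative perturbation can take $h$ from a positive value to zero (Theorem \ref{thm.dissipative}).
So Katok's theorem does not extend to random walks in its original generality.

This example also shows where the difficulty lies.
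Pesin theory gives horseshoes for typical words of a fixed large length, and these survive a perturbation.
However, every atypical word eventually occurs.
It can carry all the curves stretched so far out of the horseshoe, or turn them into the contracting direction.
We have to show that the walk recovers from such an accident long before the next one of the same size, uniformly in the perturbation.

The proof has three ingredients.
The first is topological: if an area-preserving map takes the centre of a grid near itself, then one of the two directions of the image grid is forced to cross one of the two directions of the grid (Lemma \ref{lem.overlap}).
The second is algebraic: if some word of length $r$ turns the stable direction, then words of bounded length already turn it, at a depth polynomial in $r$ (Lemma \ref{lem.split}).
The third is a recurrence estimate for area which holds after an arbitrary word and needs no mixing (Lemma \ref{lem.rec}).
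They are combined by an induction on scales.
Several underlying ideas are borrowed.
Using recurrence of area to force crossings goes back to Poincar\'e, see also \cite{Ol}.
Describing horseshoes by the stretching of arcs is in the spirit of \cite{KY}.
Giving up the recent past in order to rejoin the future is modelled on Gou\"ezel's pivoting \cite{Go}.

Section \ref{sec.box} contains the plane topology.
Section \ref{sec.lsc} proves lower semicontinuity under a condition on finite words, and Section \ref{sec.smooth} verifies this condition for diffeomorphisms.
Section \ref{sec.deg} shows that the hypotheses are needed.
The appendix treats upper semicontinuity.

\section{Boxes and crossings}\label{sec.box}
We freely use two standard facts about a closed topological rectangle.
An arc joining two opposite sides meets every arc joining the other two.
Conversely, a compact set that meets every arc joining two opposite sides contains a continuum in the rectangle joining the other two.

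\begin{defi}
A \emph{box} is an embedding of $[-30,30]^2$ into $S$ which takes horizontal and vertical segments to rectifiable arcs, and whose image $B$ has area less than $1/2$.
The image of $[-r,r]^2$ is denoted by $B_r$, and $B_1$ is the \emph{core}.
We write $B^+$ for the family of the $59$ horizontal \emph{strips} $\{|y-i|\le 1/4\}$, $i=-29,\dots,29$, and $B^-$ for the analogous family of vertical strips.
The \emph{transposed} box is obtained by exchanging the coordinates.

A \emph{frame} is a family $gB^+$ or $gB^-$, where $g$ is a homeomorphism.
A \emph{net} of a frame is a union of $59$ arcs, one in each strip, each joining the two ends of its strip.
A \emph{cut} of a frame is an arc in one of the strips which joins the two long sides of that strip.
For frames $\X,\Y$ we write
\begin{itemize}
\item $\X\pitchfork\Y$ if every net of $\X$ meets every net of $\Y$,
\item $\X\perp\Y$ if every cut of $\X$ meets every cut of $\Y$,
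\item $\X\succeq\Y$ if every net of $\X$ contains a net of $\Y$.
\end{itemize}
Finally, $|\X|$ is the infimum of the lengths of the nets of $\X$.
\end{defi}

The three relations are invariant under homeomorphisms.
The first two are symmetric and the third is transitive.
By the facts above, $\X\pitchfork\Y$ if and only if every net of $\X$ contains a cut of $\Y$.
Likewise, $\X\perp\Y$ if and only if every cut of $\X$ contains a net of $\Y$.
Hence
\begin{equation}\label{eq.rules}
\X\pitchfork\Y\perp\Z\ \Longrightarrow\ \X\succeq\Z,
\qquad
\X\succeq\Y\pitchfork\Z\ \Longrightarrow\ \X\pitchfork\Z .
\end{equation}
Note also that every net of $gB^{\pm}$ contains two disjoint cuts of $gB^{\mp}$.

\begin{lem}[Overlap forces crossing]\label{lem.overlap}
Let $g$ be an area-preserving homeomorphism with $gB_1\cap B_1\neq\emptyset$.
Then $gB^{\varepsilon}\pitchfork B^{\varepsilon'}$ for some signs $\varepsilon,\varepsilon'$.
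\end{lem}
\begin{proof}
Put $X=gB$, with the coordinates carried over from $B$, and suppose that all four relations fail.
A \emph{lane} is a subset of $X$ of the form $\{a\le y\le a+10\}$ or $\{a\le x\le a+10\}$, with $-30\le a\le20$.
We first prove:
\begin{itemize}
\item[$(*)$] for each lane and each integer $1\le r\le29$, there is an arc joining the two ends of the lane, inside it, which either misses $B_{r-1/2}$ or lies in $B_{r+1/2}$.
\end{itemize}
By symmetry we may assume that the lane is horizontal.
There are nets $\mathcal N^+$ of $B^+$ and $\mathcal N^-$ of $B^-$, each of which is disjoint from some net of $X^+$.
So the $y$-coordinate of $X$ varies by less than $3/2$ along any arc in $\mathcal N^+\cap X$ or in $\mathcal N^-\cap X$.

In each of the four strips of $B$ with index $\pm r$, take a subarc of $\mathcal N^\pm$ which joins opposite sides of $B_{r+1/4}$ inside that square.
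Shorten the two horizontal arcs so that they join the two vertical ones and meet them only at their endpoints, and then shorten the vertical arcs.
This gives a Jordan curve $\gamma$, made of four arcs, which bounds a disc lying between $B_{r-1/2}$ and $B_{r+1/2}$.
An arc in $\gamma\cap X$ consists of at most five pieces of the four arcs, so $y$ varies by less than $10$ along it.
Thus $\gamma$ does not join the long sides of the lane inside the lane, and some arc joining the ends of the lane avoids $\gamma$.
This proves $(*)$.

The square $B_{12}$ meets $X_1$ and has larger area than $X_{11}$.
It therefore contains an arc in $X_{11}$ from $X_1$ to $\partial X_{11}$.
This arc crosses a lane, say a horizontal one.
By $(*)$ with $r=13$, an arc joining the left and right sides of $X$ lies in $B_{13.5}$.
By $(*)$ with $r=14$, the ends of each of the two lanes $\{20\le|x|\le30\}$ are joined by an arc in $B_{14.5}$.
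By $(*)$ with $r=15$, the ends of each of the two lanes $\{20\le|y|\le30\}$ are joined by an arc in $B_{15.5}$.
These four arcs contain a Jordan curve which bounds a disc $D\subset B_{16}$ and a disc $D'$ with $X_{19}\subset D'\subset X$.
Since $m(D)<m(D')$, the two discs are different, and so $S=D\cup D'$.
This contradicts $m(B)<1/2$.
\end{proof}

We now fix a system $\mu$, a box $B$ and a number $\rho>0$.

\begin{notation*}
A \emph{word} is an element $w$ of the free group on the symbols $f_1,\dots,f_k$, and $|w|$ is its length.
It acts on $S$, the rightmost letter first.
A word is \emph{positive} if it uses no inverses; the empty word is allowed.
We regard $f^n_\omega$ as a positive word, so separation makes sense for every positive word.
Two sets are separated if each point of one is separated from each point of the other.
\end{notation*}

\begin{defi}\label{def.step}
A positive word $a$ is a \emph{step} if $aB^-\perp B^+$.
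Its \emph{multiplicity} $N(a)\geq1$ is the largest $n$ such that
\begin{enumerate}
\item every cut of $B^-$ has $n$ pairwise $(a,\rho)$-separated subarcs, each of which has an image under $a$ containing a net of $B^+$, and
\item every cut of $B^+$ contains $n$ disjoint nets of $aB^-$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem.step}
Let $a$ and $b$ be steps.
\begin{enumerate}
\item $ba$ is a step, and $N(ba)\ge N(a)N(b)$.
\item $\Sep(a,\rho)\ge N(a)$ and $|aB^-|\le|B^-|/N(a)$.
\item If $v$ is a positive word with $vB^+\succeq B^+$, then $va$ is a step.
\end{enumerate}
\end{lem}
\begin{proof}
A net of $B^+$ contains a cut of $B^-$, and a net of $bB^-$ contains a cut of $bB^+$.
So each of the two properties in Definition \ref{def.step} can be applied twice in succession, which gives (1).
The first inequality in (2) is immediate, and the second holds because a net of $B^-$ contains a cut of $B^+$.
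For (3), a cut of $vaB^-$ contains a net of $vB^+$, hence a net of $B^+$.
\end{proof}

\section{Lower semicontinuity of entropy}\label{sec.lsc}
Let $F(\omega,x)=(\theta\omega,f_{\omega_0}x)$, where $\theta$ is the shift.
The relative variational principle \cite{LW} states that
\begin{equation}\label{eq.var}
h(\mu)=\sup_\nu\big(h_\nu(F)-h_{\PP}(\theta)\big),
\end{equation}
where $\nu$ runs over the $F$-invariant probability measures that project to $\PP$.
The difference in brackets is the \emph{fibre entropy} of $\nu$.
The \emph{reflected} system $\breve\mu$ is obtained by replacing each $f_i$ by $f_i^{-1}$.
Its skew product is conjugate to $F^{-1}$, so $h(\breve\mu)=h(\mu)$.

Throughout this section we consider systems $\mu_j=(f_{j,i};p_{j,i})_{1\le i\le k}$, for $j\in\mathbb N\cup\{\infty\}$, which satisfy the following two conditions.

\begin{cond}[Convergence]\label{cond.conv}
All the maps $f_{j,i}$ preserve $m$ and are $\lambda$-bi-Lipschitz for a common $\lambda\geq 1$.
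As $j\to\infty$, we have $f_{j,i}\to f_{\infty,i}$ uniformly and $p_{j,i}\to p_{\infty,i}$.
\end{cond}

In particular, all the probabilities are at least some $p_0>0$.

A \emph{$(T,\eta)$-run} of $\omega$ \emph{ending at $t$} is a factorization $f^t_\omega=a_l\cdots a_1$ into steps with $|a_i|\le T$ and $\log N(a_i)\ge\eta|a_i|$.
The empty run ends at $0$.
We put
$$q(T,\eta,n):=\PP(\text{some $(T,\eta)$-run ends at a time $\ge n$}).$$

\begin{cond}[Long runs]\label{cond.run}
There are a box $B$, numbers $\rho,\eta_0,c_0>0$ and a positive word $s$ with the following properties.
\begin{enumerate}
\item The word $s$ is a step of $\mu_j$ for all large $j$.
\item For every $M$ there are arbitrarily large $T$ such that $q(T,\eta_0,MT)\ge2c_0$ for $\mu_j$, for all large $j$.
\item Property (2) also holds for the systems $\breve\mu_j$ and the transposed box.
\end{enumerate}
\end{cond}

Note that $s^{-1}$ is then a step of $\breve\mu_j$ for the transposed box.
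For any one perturbed system, Condition \ref{cond.run} only provides runs of bounded length.
We shall prolong them indefinitely.

Below, $\mu$ is one of the $\mu_j$ for which $s$ is a step.
A \emph{constant} may depend on $k,\lambda,p_0$ and the data in Condition \ref{cond.run}, but not on $j$.
We put
$$\beta:=m(B_1),\qquad K:=\lceil2/\beta\rceil .$$

\subsection{Words that turn a direction}
Let $r^+$ be the least length of a word $w$, not necessarily positive, with $wB^+\pitchfork B^+$.
Let $r^-$ be the least length of a word with $wB^-\pitchfork B^-$.
Both lie in $\{1,2,\dots,\infty\}$.
We say that a positive word $b$ \emph{splits} if there are positive words $g_b,g'_b$ of length at most $K$ such that
$$(bg_b)^{-1}B^-\pitchfork(bg'_b)^{-1}B^- .$$

\begin{lem}\label{lem.split}
There is a constant $E\in\mathbb N$ such that, if $r^-<\infty$, every product of at least $(2r^-)^E$ steps splits.
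\end{lem}
\begin{proof}
Suppose that $b=b_{\ell}\cdots b_1$ is a product of steps which does not split.
Put $Z_t=(b_t\cdots b_1)^{-1}B$, so that $Z_0=B$ and $Z_t^-\perp Z_{t+1}^+$.
Then
$$Z_{t+1}^-\succeq Z_t^-,\qquad |Z_{t+1}^-|\ge2|Z_t^-|,\qquad |Z_{t+1}^+|\le\tfrac12|Z_t^+| .$$
In this proof $g$ and $g'$ denote positive words of length at most $K$.
Since $b$ does not split, (\ref{eq.rules}) gives
\begin{equation}\label{eq.nosplit}
g^{-1}Z_t^-\not\pitchfork g'^{-1}Z_u^-\quad\text{for all } g,g'\text{ and all }0\le t,u\le\ell .
\end{equation}

Fix an integer $d$ with $2^{d-1}>\lambda^{2K}$ and $2^d|B^-|>\lambda^{2K}|B^+|$.
Suppose that $u\ge1$, that $t\ge u+d$, and that the cores of $g^{-1}Z_t$ and $g'^{-1}Z_u$ meet.
We claim that
\begin{equation}\label{eq.dominate}
g^{-1}Z_t^-\succeq g'^{-1}Z_{u-1}^- .
\end{equation}
Lemma \ref{lem.overlap} offers four possibilities, and (\ref{eq.nosplit}) excludes one.
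If $g^{-1}Z_t^+\pitchfork g'^{-1}Z_u^+$, then $g^{-1}Z_t^+\succeq g'^{-1}Z_{u-1}^-$, so $\lambda^{2K}2^{-t}|B^+|\ge|B^-|$, which is false.
If $g^{-1}Z_t^+\pitchfork g'^{-1}Z_u^-$, then $g'^{-1}Z_u^-\succeq g^{-1}Z_{t-1}^-$, so $\lambda^{2K}\ge2^{d-1}$, which is false.
Hence $g^{-1}Z_t^-\pitchfork g'^{-1}Z_u^+$, and (\ref{eq.dominate}) follows from (\ref{eq.rules}).

Let $C$ be a constant to be chosen below, let $n=2Cr^-+1$, and let $\kappa=\lceil4/\beta^2\rceil$.
It suffices to derive a contradiction from $\ell\ge dn^\kappa$.
For a set $I$ of indices, let $U_I$ be the union of the cores of the $Z_t$ with $t\in I$.
Start with $I=\{d,2d,\dots,n^\kappa d\}$ and divide it into $n$ consecutive parts of equal size.
If some part $I'$ has $m(U_I\setminus U_{I'})>\beta^2/4$, replace $I$ by $I'$ and repeat.
This cannot happen $\kappa$ times.
We obtain a set $I$ with parts $I_1<\dots<I_n$ such that $U:=U_I$ satisfies $m(U\setminus U_{I_i})\le\beta^2/4$ for all $i$.
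Put $\Y_i=Z^-_{\max I_i}$ and
$$\Sigma=\{g'g^{-1}: m(g^{-1}U\cap g'^{-1}U)>\beta^2/2\}.$$
This is a symmetric set of words.
For a pair $g,g'$ as in its definition, $g^{-1}U_{I_{i+2}}$ meets $g'^{-1}U_{I_{i+1}}$.
So (\ref{eq.dominate}) gives
\begin{equation}\label{eq.sigma}
\sigma\Y_{i+2}\succeq\Y_i\quad\text{for all }\sigma\in\Sigma\text{ and }1\le i\le n-2 .
\end{equation}

Let $\Gamma$ be the subgroup of the free group generated by $\Sigma$.
By the Cauchy--Schwarz inequality, among $K$ sets of measure $m(U)\ge\beta$ there are two whose intersection has measure greater than $\beta^2/2$.
So the positive words of length at most $K$ represent fewer than $K$ right cosets of $\Gamma$.
Consequently, for some $t<K$, the positive words of length at most $t$ and those of length at most $t+1$ represent the same cosets.
This finite set of cosets is invariant under right multiplication by the generators, hence by their inverses.
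Therefore every right coset has the form $\Gamma g$.

There are only finitely many possibilities for $\Sigma$.
So we can choose $C\in\mathbb N$, depending only on $k$ and $K$, such that every element of $\Gamma$ of length at most $2K+1$ is a product of at most $C$ elements of $\Sigma$.
Let $w$ be a word of length $r^-$ with $wB^-\pitchfork B^-$.
Rewriting $w$ one letter at a time with the coset representatives $g$, we get $w=\sigma_1\cdots\sigma_t\,g$ with $\sigma_i\in\Sigma$ and $t\le Cr^-$.
By (\ref{eq.sigma}),
$$g^{-1}\Y_n=w^{-1}\sigma_1\cdots\sigma_t\Y_n\succeq w^{-1}\Y_{n-2t}\succeq w^{-1}B^-\pitchfork B^- .$$
Thus $g^{-1}\Y_n\pitchfork Z_0^-$, contrary to (\ref{eq.nosplit}).
\end{proof}

\subsection{Recurrence and joining}
A positive word $v$ is \emph{$(T,R)$-recurrent} if, for every positive word $w$ with $|w|\le R$,
$$\frac1T\sum_{t=0}^{T-1}\PP\big(vf^t_\omega wB_1\cap B_1\ne\emptyset\big)\ge\frac\beta2 .$$

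\begin{lem}\label{lem.rec}
\leavevmode
\begin{enumerate}
\item There are constants $D,L_0\in\mathbb N$ such that, for $L\ge L_0$, every positive word $v$ with $|v|\le L$ is $(T,T^3)$-recurrent for one of the numbers $T=L^{10^i}$, $0\le i\le D$.
\item For every positive word $v$ there is $T_v$ such that, given $T\ge T_v$ and $R$, the word $v$ is $(T,R)$-recurrent for $\mu_j$ for all large $j$.
\end{enumerate}
\end{lem}
\begin{proof}
On $L^2(m)$ consider the contraction $P\phi=\sum p_i\,\phi\circ f_i$ and the averages $\mathcal A_T=\frac1T\sum_{t<T}P^t$.
Let $\phi$ be the indicator function of $v^{-1}B_1$.
The mean of $m(vf^t_\omega wB_1\cap B_1)$ over $\omega$ and $t<T$ is $\langle1_{wB_1},\mathcal A_T\phi\rangle$.
These measures are at most $\beta$, so it suffices to show that
\begin{equation}\label{eq.corr}
\langle1_{wB_1},\mathcal A_T\phi\rangle\ge\beta^2/2 .
\end{equation}
We shall use the identity
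\begin{equation}\label{eq.dirichlet}
\textstyle\sum_i p_i\|\psi\circ f_i-\psi\|^2=2\langle\psi-P\psi,\psi\rangle .
\end{equation}

(1) Put $T_i=L^{10^i}$ and $\epsilon=\beta^2/8$.
The sum $\sum_i\|\mathcal A_{T_{i+1}}\phi-\mathcal A_{T_i}\phi\|^2$ is bounded by an absolute constant.
This is a case of the square function inequality of \cite{JOR}.
Indeed, by unitary dilation and the spectral theorem it is enough to treat multiplication by a complex number $z$ of modulus one.
In that case the $i$-th difference is at most $\min\{2,\,2T_{i+1}|1-z|,\,4/(T_i|1-z|)\}$, and the bound follows by summing geometric series.

Hence, for a suitable constant $D$, there is $i\le D$ such that $T=T_i$ and $\psi=\mathcal A_{T^{10}}\phi$ satisfy $\|\mathcal A_T\phi-\psi\|\le\epsilon$.
Since $\|\psi-P\psi\|\le2T^{-10}$, (\ref{eq.dirichlet}) shows that each generator moves $\psi$ by at most $2p_0^{-1/2}T^{-5}$.
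If $L_0$ is large, it follows that $\|\psi\circ g-\psi\|\le\epsilon$ for all words $g$ of length at most $2T^3$.
For $|w|\le T^3$ we obtain
\begin{align*}
\langle1_{wB_1},\mathcal A_T\phi\rangle&\ge\langle1_{wB_1},\psi\rangle-\epsilon=\langle\phi,\psi\circ(wv)\rangle-\epsilon\ge\langle\phi,\psi\rangle-2\epsilon\\
&\ge\langle\mathcal A_T\phi,\psi\rangle-3\epsilon\ge\|\psi\|^2-4\epsilon .
\end{align*}
As $\|\psi\|\ge\int\psi\,dm=\beta$, this gives (\ref{eq.corr}).

(2) For $\mu_\infty$, the mean ergodic theorem shows that $\mathcal A_T\phi$ converges to the orthogonal projection $\psi$ of $\phi$ onto the $P$-invariant functions.
By (\ref{eq.dirichlet}), $\psi$ is invariant under all words.
So $\langle1_{wB_1},\psi\rangle=\|\psi\|^2\ge\beta^2$ for every $w$.
For large $T$, the left side of (\ref{eq.corr}) is therefore at least $3\beta^2/4$ for all $w$.
For fixed $T$ and $w$, its value for $\mu_j$ tends to its value for $\mu_\infty$.
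\end{proof}

Let $\delta>0$ be a lower bound for the lengths of the cuts of $B^+$ and $B^-$, and put $C_0=2\log\lambda+\log(2|B^-|/\delta)$.
We say that $\mu$ is \emph{$(T,R,c)$-joinable} if, for every step $a$ and every positive word $w$ with
$$|a|+|w|\le R,\qquad \log N(a)\ge C_0(|w|+T),$$
we have
$$\PP\big(f^t_\omega\, w\,a\,B^+\succeq B^+\text{ for some }0\le t\le2T\big)\ge c .$$
Here $w$ is the accident, and $a$ is the part of the past that we give up in order to recover from it.

A set $\mathcal B$ of positive words is \emph{prefix-free} if the events $\{f_\omega^{|b|}=b\}$, $b\in\mathcal B$, are disjoint, where equality means equality of words.
We write $\PP(\mathcal B)$ for the probability of their union.

\begin{lem}\label{lem.join}
There is a constant $c_1>0$ with the following properties.
\begin{enumerate}
\item If $|s|\le T$, $R+T<r^+$, and the empty word is $(T,R)$-recurrent, then $\mu$ is $(T,R,c_1)$-joinable.
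\item Let $\mathcal B$ be prefix-free. Suppose that every $b\in\mathcal B$ splits, that $|b|+K+2|s|\le T$, and that $sbg_b$ is $(T,R)$-recurrent. Then $\mu$ is $(T,R,c_1\PP(\mathcal B))$-joinable.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a,w$ be as in the definition.
Consider $G=vwa$, where $|v|\le2T$ and $GB_1\cap B_1\ne\emptyset$.
By Lemma \ref{lem.step}(2),
$$|GB^-|\le\lambda^{2T+|w|}|B^-|/N(a)<\delta .$$
So some net of $GB^-$ contains no cut of $B^+$ or $B^-$.
Lemma \ref{lem.overlap} leaves two possibilities:
\begin{equation}\label{eq.two}
GB^+\pitchfork B^-\quad\text{or}\quad GB^+\pitchfork B^+ .
\end{equation}
We also note that, for any word $G$, the relation $GB^+\pitchfork B^-$ implies $sGB^+\succeq B^+$, because $sB^-\perp B^+$.

(1) For some $t<T$, the word $G=f^t_\omega wa$ satisfies $GB_1\cap B_1\neq\emptyset$ with probability at least $\beta/2$.
Since $|G|<r^+$, the first alternative in (\ref{eq.two}) then holds.
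With conditional probability at least $p_0^{|s|}$ the next letters form $s$.

(2) Let $b\in\mathcal B$, and let $u$ be a positive word of length less than $T$ such that $G=sbg_b\,uwa$ satisfies $GB_1\cap B_1\ne\emptyset$.
In the first case of (\ref{eq.two}) we have $ssbg_b\,uwaB^+\succeq B^+$.
In the second case, $(sbg_b)^{-1}B^+\pitchfork uwaB^+$.
Moreover,
$$(bg_b')^{-1}B^-\pitchfork(bg_b)^{-1}B^-\perp(sbg_b)^{-1}B^+ .$$
By (\ref{eq.rules}) we get $(bg_b')^{-1}B^-\pitchfork uwaB^+$, and hence $sbg'_b\,uwaB^+\succeq B^+$.

In either case there is $g\in\{g_b,g_b'\}$ such that the required event occurs whenever $\omega$ begins with $u$, $g$, $b$, $s$, $s$, in this order.
For fixed $|u|$ and $g$ these cylinders are disjoint.
There are at most $(k+1)^K$ choices of $g$.
Averaging over $|u|$ and $g$, we see that the probability is at least $\frac\beta2(k+1)^{-K}p_0^{K+2|s|}\,\PP(\mathcal B)$.
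\end{proof}

\subsection{Induction on scales}
To \emph{explore} for a $(T,\eta)$-run with \emph{target} $n$ is to read the letters of $\omega$ until the first time $\tau$ at which one of two things happens.
Either $\tau\ge n$ and a run ends at $\tau$, in which case the exploration \emph{succeeds}.
Or no run ends in $(\tau-T,\tau]$, so that no run can end later, and the exploration \emph{fails}.
Thus $\tau\le n+T$ is a stopping time, and the probability of success is $q(T,\eta,n)$.
The word read is a run followed by at most $T$ further letters, and by none in case of success.

\begin{lem}\label{lem.scale}
There are constants $A,L_1,c_2>0$ with the following property.
If $r^-\le r^+$, $L\ge L_1$ is an integer, and $q(L,\eta,L^A)\ge c_0$, then $\mu$ is $(T,T^3,c_2)$-joinable for some integer $T\in[L,L^{A/2}]$.
\end{lem}
\begin{proof}
Put $D'=10^D$ and $A=2D'(5D'E+2)$.
If $r^->L^{4D'}$, apply Lemma \ref{lem.rec}(1) to the empty word.
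The resulting $T\le L^{D'}$ satisfies $T^3+T<r^+$, so Lemma \ref{lem.join}(1) applies.

Otherwise $(2r^-)^E\le L^{5D'E}$.
Consider the words read by the successful explorations for an $(L,\eta)$-run with target $L^{5D'E+1}$.
They form a prefix-free set of probability at least $c_0$.
Each such word $b$ is a product of at least $L^{5D'E}$ steps, so it splits by Lemma \ref{lem.split}.
If $L_1$ is large, it also satisfies $|b|+K+2|s|\le L':=L^{5D'E+2}$.
Apply Lemma \ref{lem.rec}(1) to $sbg_b$, with $L'$ in place of $L$.
One of the $D+1$ values of $T$ serves a set of words $b$ of probability at least $c_0/(D+1)$, and Lemma \ref{lem.join}(2) applies.
\end{proof}

The next proposition replaces the ratio $M$ between the length of a run and the length of its steps by a much larger ratio, at a small cost.

\begin{prop}\label{prop.renorm}
There is a constant $C_2$, and for each $c>0$ a number $M(c)$, with the following property.
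Let $M\ge M(c)$ and $\eta_0/2\le\eta\le\eta_0$.
If $\mu$ is $(T,M^2T,c)$-joinable and $q(T,\eta,MT)\ge c$, then
$$q\big(M^2T,\ \eta-C_2M^{-1/2},\ e^{M^{1/4}}T\big)\ \ge\ q(T,\eta,MT)-M^{-1/2}.$$
\end{prop}
\begin{proof}
We read $\omega$, alternating explorations for a $(T,\eta)$-run with target $MT$ and \emph{repairs}, described below.
Each of these starts where the previous one stopped.
If the first exploration fails, we stop altogether.
A \emph{cycle} is the period from the start of a successful exploration to the start of the next successful one.

During a cycle we keep a list of steps and a positive word $w$.
The letters read in the cycle are those of the steps in the list, in order, followed by those of $w$.
Each step in the list carries a \emph{credit}, which is at most the logarithm of its multiplicity.
An exploration contributes the steps $a_i$ of its run, with credits $\eta|a_i|$, and the remaining letters become $w$.
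These steps are appended to the list if the exploration fails, and they start a new list if it succeeds.

A repair consists of \emph{trials}, repeated until one succeeds.
In a trial, let $a$ be the product of the shortest final segment of the list with total credit at least $C_0(|w|+T)$, and let $a'$ be the step preceding that segment.
Read at most $2T$ new letters, stopping as soon as the word $u$ formed by them satisfies $uwaB^+\succeq B^+$.
If this happens, the trial succeeds.
Then $uwaa'$ is a step by Lemma \ref{lem.step}(3).
It replaces $a'$ and the final segment in the list, with credit $0$, and $w$ becomes empty.
If the trial fails, the $2T$ letters are added to $w$.

Put $H=\lfloor\sqrt M\rfloor$.
We give up if none of the first $H$ trials of a cycle is both successful and followed by a successful exploration.
Until we give up, the following bounds hold within a cycle.
\begin{itemize}
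\item There are at most $H$ explorations and $H$ trials, so at most $H(M+3)T\le M^2T$ letters are read. At most $3HT$ of them lie outside the runs found by the explorations.
\item At the $l$-th trial of a repair, $|w|+T\le2lT$. No step has credit above $\eta_0T$. So the segment and $a'$ together need credit at most $C_1lT$, where $C_1=2C_0+2\eta_0$.
\item Hence the repairs of the cycle need credit at most $C_1HT$ in total. The cycle starts with credit at least $\eta MT$, which is larger if $M$ is large. So $a$ and $a'$ always exist.
\end{itemize}
By Lemma \ref{lem.step}(1), joinability applies at every trial.
Trials and explorations start at stopping times.
Given the past, a trial therefore succeeds and is followed by a successful exploration with probability at least $c^2$.
So we give up in any given cycle with probability at most $(1-c^2)^H$.

The word $v$ read during a completed cycle is the product of its list, hence a step.
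It satisfies $MT\le|v|\le M^2T$ and
$$\log N(v)\ge\eta(|v|-3HT)-C_1HT\ge(\eta-C_2M^{-1/2})|v|,\qquad C_2:=3\eta_0+C_1 .$$
Thus $n=\lceil e^{M^{1/4}}\rceil$ completed cycles form a run of the required kind.
They occur with probability at least $q(T,\eta,MT)-n(1-c^2)^H$, and $n(1-c^2)^H\le M^{-1/2}$ for large $M$.
\end{proof}

\begin{thm}\label{thm.lsc}
Under Conditions \ref{cond.conv} and \ref{cond.run}, we have $\liminf_{j\to\infty}h(\mu_j)\ge\eta_0$.
\end{thm}
\begin{proof}
Fix $0<\epsilon<\eta_0/2$.
It suffices to show that every subsequence has a further subsequence along which $h(\mu_j)\ge\eta_0-\epsilon$.
Let $r_j^\pm$ be the values of $r^\pm$ for $\mu_j$.
Reflecting the systems and transposing the box preserves the entropies and both conditions, and it exchanges $r_j^+$ and $r_j^-$.
So we may assume that $r_j^-\le r_j^+$ for all $j$.
We may also assume that $r_j^-$ is bounded or tends to infinity.

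We claim that there are $c_3>0$ and $T_*$ such that
\begin{equation}\label{eq.limitjoin}
\text{given $T\ge T_*$ and $R$, the system $\mu_j$ is $(T,R,c_3)$-joinable for all large $j$.}
\end{equation}
If $r_j^-\to\infty$, this follows from Lemmas \ref{lem.rec}(2) and \ref{lem.join}(1).
If $r_j^-$ is bounded, a fixed power $b$ of $s$ splits for all large $j$, by Lemma \ref{lem.split}.
There are finitely many possible words $sbg_b$, so we can use Lemma \ref{lem.rec}(2) and then Lemma \ref{lem.join}(2) with $\mathcal B=\{b\}$.

Put $c=\min\{c_0,c_2,c_3\}$ and let $M_0$ be a large integer.
We shall apply Proposition \ref{prop.renorm} repeatedly.
The first value of $M$ will be $M_0$, and each later value will be at least the square of the previous one.
So the total loss is at most $2M_0^{-1/2}$ in probability and at most $2C_2M_0^{-1/2}$ in $\eta$.
We choose $M_0$ so that these are less than $c_0$ and $\epsilon$ respectively.
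Starting from $2c_0$ and $\eta_0$, the probabilities then stay above $c_0$ and the rates stay above $\eta_0-\epsilon$.

In the first stage we use (\ref{eq.limitjoin}).
By Condition \ref{cond.run}, choose $T_0\ge T_*$ with $q(T_0,\eta_0,M_0T_0)\ge2c_0$ for all large $j$.
Define
$$T_{i+1}=M_i^2T_i,\qquad M_{i+1}=\lfloor e^{M_i^{1/5}}\rfloor .$$
As $M_0$ is large, $M_{i+1}\ge M_i^2$ and $M_{i+1}T_{i+1}\le e^{M_i^{1/4}}T_i$.
Since $T_i\le T_0M_{i-1}^4$, we can fix $i\ge1$ with $M_i\ge T_i^A$.
For all large $j$, Proposition \ref{prop.renorm} applies successively to $(T_0,M_0),\dots,(T_{i-1},M_{i-1})$.
With $L=T_i$ it yields $q(L,\eta,L^A)\ge c_0$, where $\eta$ is the current rate.

In the second stage we fix such a $j$.
Lemma \ref{lem.scale} gives $T\in[L,L^{A/2}]$ for which $\mu_j$ is $(T,T^3,c)$-joinable.
We have $q(T,\eta,T^2)\ge q(L,\eta,L^A)$, so Proposition \ref{prop.renorm} applies with $M=T$.
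Since $T\geq M_0$ is large, $e^{T^{1/4}}\ge T^{3A}$.
We are thus in the same situation with $T^3$ in place of $L$, and we can continue forever.

By Lemma \ref{lem.step}, for every $n$ there is, with probability at least $c_0$, a time $t\ge n$ with $\Sep(f^t_\omega,\rho)\ge e^{(\eta_0-\epsilon)t}$.
These events decrease with $n$, so with probability at least $c_0$ there are infinitely many such times.
The entropy is almost surely constant, and therefore $h(\mu_j)\ge\eta_0-\epsilon$.
\end{proof}

\section{Application to area-preserving diffeomorphisms}\label{sec.smooth}
\subsection{Results from Pesin theory}
Let $\mu$ be a system of area-preserving $C^2$ diffeomorphisms.
Let $\nu$ be an ergodic $F$-invariant measure which projects to $\PP$ and has fibre entropy $h_\nu>0$.
Write $\nu_\omega$ for its conditional measures on the fibres.
We need three standard facts.

First, by Ruelle's inequality for random maps \cite{BB}, the top Lyapunov exponent $\chi$ of $\nu$ is at least $h_\nu$.
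Since area is preserved, the other exponent is $-\chi$.

Second, the Brin--Katok formula holds \cite{Zh}.
If $V_\omega(x,n,\rho)$ is the set of points that are not $(f^n_\omega,\rho)$-separated from $x$, then for $\nu$-almost every $(\omega,x)$,
\begin{equation}\label{eq.BK}
\lim_{\rho\to0}\liminf_{n\to\infty}-\frac1n\log\nu_\omega\big(V_\omega(x,n,\rho)\big)=h_\nu .
\end{equation}

The third fact is Katok's description of returns to a Pesin set.
Suppose that a smooth chart identifies a neighbourhood of $Q=[-2,2]^2$ with a subset of $S$.
A \emph{horizontal band} is the closed region of $Q$ between two disjoint graphs of $\frac12$-Lipschitz functions of $x\in[-2,2]$.
Vertical bands are defined symmetrically.
Given $\rho$, a \emph{branch} of a positive word $w$ is a vertical band $V\subset\{|x|<1/2\}$ such that
\begin{itemize}
\item $wV$ is a horizontal band contained in $\{|y|<1/2\}$,
\item $w$ maps the two graphs bounding $V$ onto the two ends of $wV$,
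\item $V$ and its images at all intermediate times, up to $wV$, have diameter at most $\rho$.
\end{itemize}

\begin{lem}[{cf.\ \cite[Theorem S.4.16]{KM}}]\label{lem.pesin}
Let $\rho>0$ and $\nu(\Lambda_0)>0$.
There are a set $\Lambda\subset\Lambda_0$ of positive measure, an integer $n_0$, and a chart as above with $m(Q)<1/2$, with the following property.
If $n\ge n_0$ and both $(\omega,x)$ and $F^n(\omega,x)$ lie in $\Lambda$, then $x$ lies in a branch of $f^n_\omega$.
\end{lem}
\begin{proof}
The usual argument takes place along a single orbit and uses only Oseledets' theorem and a uniform $C^2$ bound, so it applies to $F$.
We recall it.
For any small $\epsilon>0$, almost every $z=(\omega,x)$ has a Lyapunov chart $\Psi_z=\exp_x\circ\, C_z:[-r(z),r(z)]^2\to S$, with $C_z$ linear; see \cite[Theorem S.3.1]{KM}, and \cite[Chapter VI]{LQ} for random maps.
The charts depend measurably on $z$, their images have diameter at most $\rho$, and $|\log (r(Fz)/r(z))|\le\epsilon$.
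The map $\Psi_{Fz}^{-1}f_{\omega_0}\Psi_z$ fixes the origin.
Its derivative is everywhere $\epsilon$-close to a diagonal matrix which expands the first coordinate and contracts the second by a factor at least $e^{\chi/2}$.
So the graph transform carries $\frac1{10}$-Lipschitz horizontal graphs across one chart to such graphs across the next, and it contracts the distance between them.
The same holds for vertical graphs in backward time.

Choose $\Lambda\subset\Lambda_0$ of positive measure on which $r(z)$, $x$ and $C_z$ are nearly constant.
Take the chart of one point of $\Lambda$, and rescale it so that its middle half is $Q$.
For an orbit segment from $\Lambda$ to $\Lambda$, push the lines containing the top and bottom of $Q$ forward by the graph transform, and pull the lines containing its left and right sides back.
The two pulled-back graphs bound a vertical band containing $x$.
This band stays in the charts along the segment and is mapped onto the band between the two pushed-forward graphs.
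Both bands are exponentially thin in $n$ and pass close to the centre of $Q$.
So for large $n$ we have a branch.
\end{proof}

\subsection{Long runs and continuity of entropy}
\begin{prop}\label{prop.cond}
Suppose that Condition \ref{cond.conv} holds, that the maps of $\mu_\infty$ are $C^2$ diffeomorphisms, and that $0<\eta_0<h(\mu_\infty)$.
Then Condition \ref{cond.run} holds with this $\eta_0$.
\end{prop}
\begin{proof}
Branches and the map $F$ refer to $\mu_\infty$.
By (\ref{eq.var}) and the ergodic decomposition, there are $\epsilon>0$ and an ergodic $\nu$ over $\PP$ with $h_\nu>\eta_0+2\epsilon$.
By (\ref{eq.BK}) there are $\rho$, $n_0$ and a set $\Lambda_0$ of positive measure on which
$$\nu_\omega(V_\omega(x,n,3\rho))\le e^{-(\eta_0+2\epsilon)n}\quad\text{for all }n\ge n_0 .$$
Take $\Lambda$ and $Q$ from Lemma \ref{lem.pesin}, increasing $n_0$ if necessary.

Call a positive word $w$ \emph{rich} if it has at least $e^{(\eta_0+\epsilon)|w|}$ pairwise $(w,\rho)$-separated branches.
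Branches through $(w,3\rho)$-separated points are $(w,\rho)$-separated.
Hence, if $n\ge n_0$ and $f^n_\omega$ is not rich, the fibre of $\Lambda\cap F^{-n}\Lambda$ over $\omega$ is covered by fewer than $e^{(\eta_0+\epsilon)n}$ sets $V_\omega(x,n,3\rho)$ with $(\omega,x)\in\Lambda$.
It follows that
\begin{equation}\label{eq.rich}
\nu\{(\omega,x)\in\Lambda\cap F^{-n}\Lambda: f^n_\omega\text{ is not rich}\}\le e^{-\epsilon n}.
\end{equation}

\emph{The box.}
By (\ref{eq.rich}), the Borel--Cantelli lemma and Poincar\'e recurrence, almost every point of $\Lambda$ returns to $\Lambda$ along arbitrarily long rich words, both forward and backward.
So there are positive words $v_1,v_2$ of lengths $n_1,n_2$, each with at least $59$ disjoint branches, and a set $\Lambda'\subset\Lambda$ of positive measure, such that for $z=(\omega,x)\in\Lambda'$,
$$F^{-n_1}z\in\Lambda,\qquad F^{n_2}z\in\Lambda,\qquad f^{n_1}_{\theta^{-n_1}\omega}=v_1,\qquad f^{n_2}_\omega=v_2 .$$
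Let $B=[-1,1]^2\subset Q$.
For its vertical strips take $59$ disjoint branches of $v_2$.
For its horizontal strips take the images under $v_1$ of $59$ disjoint branches of $v_1$.
In both cases, thicken the bands slightly by translating their bounding graphs outward, and intersect them with $B$.
Linear interpolation between consecutive bounding graphs and the sides of $B$ gives two foliations of $B$ by $\frac12$-Lipschitz graphs.
Each leaf of one meets each leaf of the other exactly once.
They provide coordinates in which $B$ is a box with these strips.

\emph{The steps.}
Let $w$ be a positive word with $n\geq1$ pairwise separated branches.
We claim that for all large $j$ the word $a=v_1wv_2$ is a step of $\mu_j$ with $N(a)\ge n$.

Call an arc in $B$ from its left side to its right side a \emph{traverse}.
A traverse crosses every branch of every word, that is, it has a subarc joining the two bounding graphs inside the branch.
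Under $\mu_\infty$, the image of an arc crossing a branch runs along the corresponding horizontal band from $x=-2$ to $x=2$.
So for large $j$, uniformly in the arc, its image under $\mu_j$ contains a traverse lying close to that band.
Now a cut of $B^-$ crosses a branch of $v_2$, so its image under $v_2$ contains a traverse.
This traverse has $n$ subarcs crossing the given branches of $w$.
By compactness these remain $(w,\rho)$-separated for large $j$.
The image of each under $w$ contains a traverse, which crosses all the branches of $v_1$.
Because the strips were thickened, the image of that traverse under $v_1$ contains a net of $B^+$.
This proves (1) of Definition \ref{def.step}.

The same argument, with time reversed and the coordinates exchanged, proves (1) for $a^{-1}$, $\breve\mu_j$ and the transposed box.
Each of these two statements implies property (2) for the other.
So the claim holds, and it holds for the reflected systems too.
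Omitting $w$ shows that $s=v_1v_2$ is a step for all large $j$.

\emph{The runs.}
Put $c_0=\nu(\Lambda')/4$, fix an integer $M$, and let $n$ be large.
By the ergodic theorem, all $z=(\omega,x)\in\Lambda'$ outside a set of measure $o(1)$ have return times $t_i\in((2i-1)n,2in]$ to $\Lambda'$, for $1\le i\le2M$.
Put $t_0=0$.
The letters of $\omega$ between $t_{i-1}$ and $t_i$ form a word $a_i=v_1w_iv_2$ with $n\le|a_i|\le3n$, where $w_i$ is read along an orbit segment from $\Lambda$ to $\Lambda$.
By (\ref{eq.rich}) and invariance of $\nu$, all the $w_i$ are rich outside a further set of measure at most $(4Mn)^2e^{-\epsilon n/2}$.
For large $n$ we also have $(\eta_0+\epsilon)|w_i|\ge\eta_0|a_i|$.

Consequently, with probability at least $3c_0$ for $\mu_\infty$, the sequence $\omega$ begins with $2M$ such words $a_i$, of total length at least $3Mn$.
This event depends on finitely many letters.
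For large $j$ it has probability at least $2c_0$ for $\mu_j$, and by the claim the $a_i$ form a $(3n,\eta_0)$-run of $\mu_j$.
This is Condition \ref{cond.run}(2) with $T=3n$.
Using backward return times gives (3).
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm.main}
Let $\mu_j=(f_{j,1},\dots,f_{j,k};p_{j,1},\dots,p_{j,k})$, $j\in\mathbb N\cup\{\infty\}$, be systems of area-preserving diffeomorphisms of a closed connected surface.
Suppose that $p_{j,i}\to p_{\infty,i}>0$ for every $i$.
\begin{enumerate}
\item If the $f_{\infty,i}$ are $C^2$ and $f_{j,i}\to f_{\infty,i}$ in the $C^1$ topology, then
$$\liminf_{j\to\infty}h(\mu_j)\ge h(\mu_\infty).$$
\item If all the maps are $C^\infty$ and $f_{j,i}\to f_{\infty,i}$ in the $C^\infty$ topology, then
$$\lim_{j\to\infty}h(\mu_j)=h(\mu_\infty).$$
\end{enumerate}
\end{thm}
\begin{proof}
Convergence in the $C^1$ topology implies Condition \ref{cond.conv}.
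So (1) follows from Proposition \ref{prop.cond} and Theorem \ref{thm.lsc}.
Part (2) follows from (1) and Proposition \ref{prop.usc}.
\end{proof}

\begin{rmk}
The proof of (1) allows the perturbations to be area-preserving homeomorphisms which converge uniformly and have bounded bi-Lipschitz constants.
On the other hand, the lower bound $p_0$ is used in Lemmas \ref{lem.rec} and \ref{lem.join}.
We do not know whether the theorem extends to compactly supported measures with converging supports, as the theorem of \cite{BV} does.
\end{rmk}

\section{Discontinuity of entropy for degenerating sequences}\label{sec.deg}
We first let the perturbations leave the area-preserving group.

\begin{thm}\label{thm.dissipative}
On every closed surface there is a smooth family of systems $\mu_\epsilon=(f,g_\epsilon;\frac12,\frac12)$, $\epsilon\ge0$, of $C^\infty$ diffeomorphisms, such that $\mu_0$ preserves area, $h(\mu_0)>0$, and $h(\mu_\epsilon)=0$ for every $\epsilon>0$.
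\end{thm}
\begin{proof}
Let $g_t$ be the gradient flow of a Morse function $u$.
Choose a closed disc $D$ around a regular point, so small that $\min_{g_1D}u>\max_Du$.
Let $f$ be an area-preserving diffeomorphism which is supported in $D$ and has a horseshoe.
Since $g_0$ is the identity, $h(\mu_0)=\frac12h_{\mathrm{top}}(f)>0$.

Let $\epsilon>0$.
Both $f$ and $g_\epsilon$ map each of the sets $O=\bigcup_{t\ge0}g_tD$ and $W=\{u>\max_Du\}$ into itself, and $W$ is disjoint from $D$.
A block of $\lceil1/\epsilon\rceil$ consecutive letters $g_\epsilon$ maps $O$ into $W$, and such a block occurs almost surely.
So for almost every $\omega$, no point of $D$ returns to $D$ infinitely often.
By Poincar\'e recurrence, every invariant measure $\nu$ over $\PP$ gives $\Omega\times D$ measure zero.
Thus $u$ is non-decreasing along $\nu$-almost every orbit, and hence constant along it.
It follows that the measures $\nu_\omega$ are carried by the finite set of critical points.
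The fibre entropy of $\nu$ is therefore zero, and $h(\mu_\epsilon)=0$ by (\ref{eq.var}).
\end{proof}

\begin{rmk}
The limiting probabilities must also be positive.
This is shown by a version of the dihedral example of \cite{GMM}, which is also discussed in \cite{Ma2}.
On the torus let $f_1=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $f_2=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so that $f_2f_1f_2^{-1}=f_1^{-1}$.
If $p_2>0$, then almost surely $f^n_\omega=f_1^{l_n}f_2^{l'_n}$ with $l_n=o(n)$.
So the Lyapunov exponents vanish, and the entropy is zero by Ruelle's inequality.
At $p_2=0$ the entropy is $h_{\mathrm{top}}(f_1)>0$.
\end{rmk}

\appendix
\section{Upper semicontinuity of entropy}
This half of Theorem \ref{thm.main}(2) needs no invariant area.
It reduces to the following deterministic result, which rests on Yomdin's theory \cite{Yo}.

\begin{thm}[Newhouse \cite{Ne}, see also \cite{Bu}]\label{thm.newhouse}
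Let $\Phi_j\to\Phi$ be a $C^\infty$-convergent sequence of $C^\infty$ diffeomorphisms of a closed manifold.
If $\Phi_j$-invariant probability measures $\nu_j$ converge weakly to $\nu$, then $\limsup_j h_{\nu_j}(\Phi_j)\le h_\nu(\Phi)$.
\end{thm}

\begin{prop}\label{prop.usc}
Let $\mu_j$, $j\in\mathbb N\cup\{\infty\}$, be systems of $k$ diffeomorphisms of class $C^\infty$.
If $f_{j,i}\to f_{\infty,i}$ in the $C^\infty$ topology and $p_{j,i}\to p_{\infty,i}$, then $\limsup_jh(\mu_j)\le h(\mu_\infty)$.
\end{prop}
\begin{proof}
Embed $S$ in a sphere $\mathbb S^n$, with $n$ so large that any two embeddings are ambient isotopic.
Each $f_{\infty,i}$ then extends to a diffeomorphism of $\mathbb S^n$ isotopic to the identity.
Using a tubular neighbourhood, extend the maps $f_{j,i}f_{\infty,i}^{-1}$ to diffeomorphisms which tend to the identity.
This gives extensions $\tilde f_{j,i}$ of the $f_{j,i}$ which converge in $C^\infty$, together with isotopies to the identity.

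Let $\vartheta$ be a $C^\infty$ diffeomorphism of $\mathbb S^2$ with a horseshoe conjugate to $(\Omega,\theta)$.
With cut-off functions and the isotopies, construct smooth families $(\phi_{j,y})_{y\in\mathbb S^2}$ of diffeomorphisms of $\mathbb S^n$, converging as $j\to\infty$, such that $\phi_{j,y}=\tilde f_{j,i}$ on the part $\{\omega_0=i\}$ of the horseshoe.
The diffeomorphisms $\Phi_j(y,z)=(\vartheta y,\phi_{j,y}z)$ converge in $C^\infty$.
Their restrictions to $\Omega\times S$ are the skew products of the $\mu_j$.

Choose $\nu_j$ within $1/j$ of the supremum in (\ref{eq.var}).
Every weak limit of the $\nu_j$ is $\Phi_\infty$-invariant, is carried by $\Omega\times S$, and projects to the Bernoulli measure of $\mu_\infty$.
The entropies of the Bernoulli measures converge.
The claim now follows from Theorem \ref{thm.newhouse} and (\ref{eq.var}).
\end{proof}

\end{document}
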